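\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Three equilibria and multistability in mass action networks\\ with one-dimensional stoichiometric subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pantea and Voitiuk determined which mass action networks of rank 1 can have two nondegenerate positive equilibria in a compatibility class. We solve the same problem for three equilibria, for any number of species and reactions. Three equilibria are possible if and only if the network is not quadratic and contains one of four motifs, each made of at most four reactions. The criterion can be checked in polynomial time, and for weakly reversible networks it characterizes multistability. Unless $\mathrm P=\mathrm{NP}$, no efficient criterion goes further: for every fixed $N\ge4$ and $M\ge2$, deciding the capacity for $N$ equilibria, or for $M$ stable equilibria, is NP-hard for rank 1 networks with at most three reactions.
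\end{abstract}

\section{Introduction}

Biochemical switches are commonly modeled by mass action systems with two stable equilibria in one compatibility class \cite{CTF}. Nondegenerate equilibria survive many enlargements of a network \cite{JS13,BP18}, so it is useful to know exactly which simple networks have several of them. The basic case is that of \emph{rank 1} networks, whose stoichiometric subspace is a line.

Pantea and Voitiuk \cite{PV}, answering a question of Joshi and Shiu \cite{JS17}, classified the rank 1 networks that can have two nondegenerate equilibria. On a line, however, two stable equilibria are separated by a third equilibrium, so switching begins where their theorem ends.

\begin{question}\label{q}
Given $N$ and $M$, which rank 1 networks have the capacity for $N$ nondegenerate equilibria, or for $M$ stable equilibria?
\end{question}

Beyond $N=2$, structural answers were known for networks with one species \cite{JS17}, and for networks with two reactions when $N=3$ \cite{LTZ22} or $M=2$ \cite{LTZ24}. We answer Question \ref{q} for $N=3$ and all rank 1 networks (Theorem \ref{thm:main}). This also settles $M=2$ for a class that contains the weakly reversible networks (Corollary \ref{cor:wr}). We then determine, for every $N$ and $M$, whether an efficient classification can exist: the problem is in P for $N\le3$ and for $M=1$, and is NP-hard in every other case (Theorem \ref{thm:complexity}).

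The method differs from that of \cite{PV}, where the problem is reduced to projections on two species. For three equilibria no bounded number of species suffices (Example \ref{ex:many}). We bound the number of reactions instead, and study the Wronskians of their rates.

Section \ref{sec:back} fixes terminology. Section \ref{sec:rank1} sets up the rank 1 problem and defines the motifs. Section \ref{sec:main} contains the results, examples and a comparison with earlier work, and Section \ref{sec:proofs} contains the proofs.

\section{Background}\label{sec:back}

\subsection{Reaction networks and kinetics}

A \emph{reaction network} $\cN$ on $n$ species is a finite list of reactions $a_k\to a_k'$, with $a_k\ne a_k'$ in $\Z^n_{\ge0}$. We call $a_k$ the \emph{source} and $a_k'$ the \emph{product}. Given rate constants $\kappa_k>0$, the mass action system is
\[
\dot x=\sum_k\kappa_kx^{a_k}(a_k'-a_k).
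\]
The vectors $a_k'-a_k$ span the \emph{stoichiometric subspace}, whose dimension is the \emph{rank} of $\cN$. A \emph{subnetwork} retains some of the reactions, and a \emph{projection} retains some of the species. In a \emph{weakly reversible} network every reaction lies on a directed cycle of reactions; in particular, every product is a source.

\subsection{Compatibility classes and multistationarity}

A \emph{compatibility class} is the intersection of $\R^n_{>0}$ with a coset of the stoichiometric subspace. A positive equilibrium is \emph{nondegenerate} if the Jacobian, restricted to the stoichiometric subspace, is nonsingular. It is \emph{stable} if the eigenvalues of this restriction have negative real part.

\begin{defn}
$\cN$ has the \emph{capacity for $N$ equilibria} if, for some rate constants, some compatibility class contains at least $N$ nondegenerate positive equilibria. The \emph{capacity for $M$ stable equilibria} is defined likewise, and is called \emph{multistability} when $M=2$.
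\end{defn}

\section{Rank 1 reaction networks}\label{sec:rank1}

\subsection{Preliminaries}

\noindent\textbf{Notation.}
\begin{enumerate}
\item The vector $v$ spans the stoichiometric subspace. Species with $v_i=0$ are constant on each class, so we absorb them into the rate constants and delete them. Let $S^\pm=\{i:\pm v_i>0\}$ and $\cO=\{w\in\R^n: v_iw_i>0\text{ for all }i\}$.

\item The \emph{direction} $\epsilon_k\in\{+1,-1\}$ of a reaction is the sign of $\lambda_k$ in $a_k'-a_k=\lambda_kv$.

\item A positive point $x$ is recorded by $w=(v_i/x_i)_i\in\cO$. Its class consists of the points $x+tv$ with $t\in T_w=\{t:1+tw_i>0\text{ for all }i\}$. After rescaling the rate constants, the dynamics on this class is $\dot t=f(t)$, where
\[
f(t)=\sum_k\epsilon_k\kappa_k\phi_{a_k}(t),\qquad \phi_a(t)=\prod_i(1+tw_i)^{a_i}.
\]
Nondegenerate equilibria are the simple zeros of $f$, and the stable ones are those with $f'<0$. Translating all sources by one vector multiplies $f$ by a positive function. We do this freely, allowing negative exponents.

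\item Moving the base point to $x+tv$ replaces $w$ by $w(t)=(w_i/(1+tw_i))_i$. Writing $w^2=(w_i^2)_i$, we have
\[
\phi_a'/\phi_a=a\cdot w(t),\qquad (a\cdot w(t))'=-a\cdot w(t)^2.
\]

\item The \emph{Wronskian form} of sources $a_1,\dots,a_r$ is $W_{a_1\dots a_r}(w)=\det\big(\phi_{a_k}^{(l-1)}(0)\big)_{l,k}$. It is homogeneous of degree $\binom r2$ and is unchanged by translating the sources. The Wronskian of the $\phi_{a_k}$ at $t$ is a positive multiple of $W_{a_1\dots a_r}(w(t))$. If $b=0$, $\alpha=a\cdot w$ and $\gamma=c\cdot w$, then
\begin{equation}\label{eq:W}
W_{bac}(w)=\alpha\gamma(\gamma-\alpha)+\gamma\,(a\cdot w^2)-\alpha\,(c\cdot w^2).
\end{equation}

\item A \emph{chamber} is a connected component of the set of $w\in\cO$ with distinct coordinates. If $w$ lies in a chamber, then $w(t)$ lies in the same one.
\end{enumerate}

We say that $\cN$ \emph{realizes} a word of signs $(\sigma_0,\dots,\sigma_N)$ if $\sigma_rf(t_r)>0$ for all $r$, for some $w\in\cO$, some $\kappa_k\ge0$ and some $t_0<\dots<t_N$ in $T_w$. By continuity we may take $w$ in a chamber and all $\kappa_k>0$. A word realized by a subnetwork is realized by $\cN$.

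\begin{lem}\label{lem:words}
\begin{enumerate}
\item $\cN$ has the capacity for $N$ equilibria if and only if it realizes an alternating word of length $N+1$. It has the capacity for $M$ stable equilibria if and only if it realizes the word $(+,-,\dots,+,-)$ of length $2M$.
\item A realized word of length $N+1$ is realized by a subnetwork with at most $N+1$ reactions, at a point $w$ of a chamber where its functions $\phi_{a_k}$ are linearly independent.
\item If $f\not\equiv0$ has three distinct zeros in $T_w$, for some $w$ and some $\kappa_k\ge0$, then $\cN$ has the capacity for three equilibria.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f=f^+-f^-$, grouping the reactions by direction. In all three parts $f^+/f^-$ is a nonconstant rational function. Hence $f^+-\rho f^-$ has only simple zeros in $T_w$ for all $\rho\ne1$ close to $1$.

This proves the ``if'' statements in (1), and the converses are clear. For (2), apply Carath\'eodory's theorem for cones to the vectors $(\epsilon_k\phi_{a_k}(t_r))_r\in\R^{N+1}$. For (3), near each zero of $f$ the two equations $f^+/f^-=1\pm\delta$ together have two solutions when $\delta>0$ is small. So one of them has at least three.
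\end{proof}

\noindent\textbf{Chains.} Let $\cK$ be the chamber $w_{i_1}>\dots>w_{i_n}$, and let $p=|S^+|$. With $e_i$ the standard basis, put
\[
u_r=e_{i_1}+\dots+e_{i_r}\quad(r\le p),\qquad u_r=-(e_{i_r}+\dots+e_{i_n})\quad(r>p).
\]
Then $\cK$ is the interior of the cone generated by $u_1,\dots,u_n$. The \emph{chain} of $d\in\Z^n$ in $\cK$ is the sequence $(d\cdot u_1,\dots,d\cdot u_n)$. It \emph{contains} a word if some subsequence has these signs.

For $w\in\cK$, list $0$ and the $w_i$ in decreasing order as $s_0>\dots>s_n$. Let $\xi_d$ be the step function equal to $d\cdot u_r$ on $(s_r,s_{r-1})$. For smooth $\psi$ with $\psi(0)=0$, writing $\psi(w_i)=\int_0^{w_i}\psi'$ gives
\begin{equation}\label{eq:xi}
\sum_id_i\psi(w_i)=\int_{s_n}^{s_0}\xi_d(s)\psi'(s)\,ds.
\end{equation}

The next proposition is a signed form of the optimal Descartes rule for circuits, due to Bihan, Dickenstein and Forsg\aa rd \cite{BDF}. We give a proof because we need the signs.

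\begin{prop}\label{prop:pair}
Let $\cN$ consist of a reaction with source $a$ and direction $+$, and a reaction with source $b$ and direction $-$. Then $\cN$ realizes an alternating word $(\sigma_0,\dots,\sigma_N)$, $N\ge1$, if and only if some chain of $d=a-b$ contains $(\sigma_1,\dots,\sigma_N)$.
\end{prop}

\begin{proof}
The function $f$ has the sign of $g=\log(\kappa_a/\kappa_b)+\log\phi_d$. By symmetry assume $\sigma_r=(-1)^r$.

Suppose the word is realized in $\cK$. Move the base point so that $t_0>0$. By \eqref{eq:xi}, $g(t_r)=g(0)+\int\xi_d(s)(s+1/t_r)^{-1}ds$. Suppose the chain does not contain $(\sigma_1,\dots,\sigma_N)$. Then there is a monic polynomial $P$ of degree $N-1$, with all roots in $[s_n,s_0]$, such that $P\xi_d\ge0$. Indeed, place a root at each sign change of $\xi_d$, one at $s_0$ if the first nonzero term of the chain is negative, and the rest at $s_n$. Since $-1/t_0<\dots<-1/t_N<s_n$, the expansion
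\[
\frac{P(s)}{\prod_r(s+1/t_r)}=\sum_r\frac{\beta_r}{s+1/t_r}
\]
has $(-1)^r\beta_r<0$, and comparing degrees gives $\sum_r\beta_r=0$. Integrating against $\xi_d$ gives $0\le\sum_r\beta_rg(t_r)<0$, a contradiction.

Conversely, let $\ell_r=1/|d\cdot u_r|$ for the indices $r$ of a subsequence with the given signs, and $\ell_r=0$ otherwise. Put $\theta_r=\ell_r+\dots+\ell_p$ and $\theta_r'=\ell_{p+1}+\dots+\ell_r$, with empty sums equal to zero. For large $L$, consider the class containing the points
\[
\frac{x_{i_r}(t)}{|v_{i_r}|}=
\begin{cases}t+e^{-L\theta_r},& r\le p,\\ 2-t+e^{-L\theta_r'},& r>p,\end{cases}
\qquad 0<t<2.
\]
Let $\tau_m=e^{-L\theta_{m+1}}$ for $0\le m\le p$, and $\tau_m=2-e^{-L\theta'_m}$ for $p\le m\le n$. These numbers are nondecreasing, and $\log x(\tau_m)-\log x(\tau_{m-1})=L\ell_mu_m+O(1)$. Thus $d\cdot\log x$ falls and rises alternately by $L+O(1)$, with $N$ moves in all. A suitable ratio $\kappa_a/\kappa_b$ realizes the word.
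\end{proof}

\subsection{Special classes of networks}

\begin{defn}[Quadratic networks]
$\cN$ is \emph{quadratic} if, after subtracting the coordinatewise minimum of its sources, every source has coordinate sum at most $2$.
\end{defn}

\begin{defn}[Alternating pairs]
Two reactions of opposite directions, with sources $a$ and $b$, form an \emph{alternating pair} if some chain of $a-b$ changes sign at least twice.
\end{defn}

In what follows, a \emph{triple} $(a,b,c)$ consists of two reactions of the same direction, with sources $a$ and $c$, and one reaction of the opposite direction, with source $b$.

\begin{defn}[Collinear triples]
A triple is \emph{collinear} if $b$ lies strictly between $a$ and $c$ on a line segment, and some chain of $c-a$ changes sign.
\end{defn}

\begin{defn}[Inflected triples]
For a triple with $W=W_{bac}\not\equiv0$, let $W^*$ be the cubic form $W$ with all its factors of the form $w_i-w_j$ removed. The triple is \emph{inflected} if $W^*$ takes both signs on the convex cone
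\[
\Omega_{abc}=\{w\in\cO:a\cdot w<b\cdot w<c\cdot w\}.
\]
\end{defn}

Equivalently, $W$ takes both signs on $\Omega_{abc}\cap\cK$ for some chamber $\cK$. Indeed, $W/W^*$ has constant sign on each chamber. If $W^*$ took both signs on $\Omega_{abc}$ but not within any one chamber, it would change sign across an open piece of a hyperplane $w_i=w_j$. It would then be divisible by $w_i-w_j$. We use this second description without further comment.

\begin{defn}[Crossing quadruples]\label{def:cross}
For four reactions with sources $a_1,\dots,a_4$, let $W_{\hat k}$ be the Wronskian form of the three sources other than $a_k$, taken in order. The reactions form a \emph{crossing quadruple} if $W_{a_1a_2a_3a_4}\not\equiv0$ and there is a list $i_1,\dots,i_m$ of at most $12$ distinct species with the following property. After substituting $w_{i_r}=v_{i_r}z_r$ and setting the other $w_i$ to zero, the four forms $(-1)^k\epsilon_kW_{\hat k}$ are nonzero, and their leading coefficients in the lexicographic order $z_1>\dots>z_m$ all have the same sign.
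\end{defn}

On one species the $W_{\hat k}$ are Vandermonde determinants. A crossing quadruple is then the arrow pattern $(\to,\gets,\to,\gets)$ or its opposite.

\section{Main results, examples, and discussion}\label{sec:main}

\subsection{Capacity for three equilibria, and beyond}

\begin{thm}\label{thm:main}
A rank 1 network has the capacity for three equilibria if and only if it is not quadratic and contains an alternating pair, a collinear triple, an inflected triple, or a crossing quadruple.
\end{thm}

By Lemma \ref{lem:words}(3), the same condition characterizes the capacity for three isolated positive equilibria, degenerate or not.

\begin{cor}\label{cor:wr}
Suppose that, for one choice of the sign of $v$, the set $S^+$ is nonempty and, for each $i\in S^+$, every reaction whose source has the least $i$th coordinate has direction $+$. Then $\cN$ is multistable if and only if it satisfies the condition of Theorem \ref{thm:main}. This applies to every weakly reversible rank 1 network.
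\end{cor}

\begin{proof}
For $w$ in a chamber, exactly one factor $1+tw_i$ vanishes at the left end of $T_w$, and $i\in S^+$. So $f>0$ near that end. A realization of $(-,+,-,+)$ therefore yields one of $(+,-,+,-)$, and Lemma \ref{lem:words}(1) applies. If every product is a source, the hypothesis holds, because a reaction of direction $-$ lowers every coordinate in $S^+$.
\end{proof}

In the next theorem a network is given by its list of reactions, with coefficients in binary unless stated otherwise.

\begin{thm}\label{thm:complexity}
For rank 1 networks the following hold.
\begin{enumerate}
\item The capacity for $N\le3$ equilibria, and for one stable equilibrium, can be decided in polynomial time.
\item Deciding multistability is NP-hard, and so is deciding the capacity for four equilibria, already for networks with three reactions.
\item For each fixed $N\ge5$ and $M\ge3$, deciding the capacity for $N$ equilibria, or for $M$ stable equilibria, is NP-hard already for networks with two reactions.
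\item If $N$ is part of the input, deciding the capacity for $N$ equilibria is NP-hard for networks with two reactions, even with coefficients in unary.
\end{enumerate}
\end{thm}

\begin{ex}[A nonlinear threshold]\label{ex:pq}
For integers $1\le p<q$, let $\cN_{p,q}$ be the network
\[
(1,1)\to(2,0),\qquad (p+1,q+1)\to(p,q+2),\qquad (q+1,p+1)\to(q,p+2).
\]
Here $v=(1,-1)$, and after translation $b=0$, $a=(p,q)$ and $c=(q,p)$. The network is not quadratic, and the only possible motif is the inflected triple $(a,b,c)$. With $w=(y,-z)$, the cone $\Omega_{abc}$ is $p/q<y/z<q/p$, and \eqref{eq:W} gives
\[
W=(q-p)(y+z)\Big[pq(y-z)^2-\big((q-p)^2-p-q\big)yz\Big].
\]
The bracket is positive on the two boundary rays of the cone. By Corollary \ref{cor:wr}, $\cN_{p,q}$ is multistable if and only if $(q-p)^2>p+q$. All these networks have the same arrow patterns in their projections on one species.
\end{ex}

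\begin{ex}[No bounded number of species suffices]\label{ex:many}
In $\cN_{p,p+1}$, replace each species by $\ell=2p+2$ copies. Giving the copies equal concentrations produces the functions $f$ of $\cN_{\ell p,\ell(p+1)}$. Since $\ell^2>\ell(2p+1)$, the new network is multistable.

Now project on $n'<4p$ species, and let $h=\kappa_a\phi_a+\kappa_c\phi_c$. With $\theta=\kappa_a\phi_a/h$ and $w=w(t)$,
\[
(\log h)''=\theta(1-\theta)\big((c-a)\cdot w\big)^2-\big(\theta a+(1-\theta)c\big)\cdot w^2\le(n'/4-p)|w|^2<0.
\]
So no such projection has more than two equilibria in a class.
\end{ex}

\begin{ex}[The condition $W_{a_1a_2a_3a_4}\not\equiv0$ is needed]
Take $v=(1,-1)$, a reaction of direction $+$ with source $(0,0)$, and reactions of direction $-$ with sources $(3,0)$, $(1,1)$ and $(0,3)$. On the class $x_1+x_2=T$ we have $T^3=x_1^3+3Tx_1x_2+x_2^3$. This relation gives the sign condition of Definition \ref{def:cross}, and the network is not quadratic. However, $f$ is a combination of $x_1^3$, $x_1x_2(x_1+x_2)$ and $x_2^3$. By Descartes' rule it has at most two isolated zeros.
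\end{ex}

\subsection{Discussion and past results}

The main theorem of \cite{PV} shows that a rank 1 network has the capacity for two equilibria exactly when its projections on one species display both patterns $(\to,\gets)$ and $(\gets,\to)$, apart from four explicit exceptional classes. Theorem \ref{thm:main} is the counterpart for three equilibria. The quadratic networks play the role of their ``corner'' class, on which $f$ is linear up to a positive factor. Examples \ref{ex:pq} and \ref{ex:many} explain why the answer can no longer be phrased through arrow patterns or small projections.

Lin, Tang and Zhang \cite{LTZ22} gave a necessary condition for three equilibria in rank 1, showed that it is not sufficient, and settled the case of two reactions. Liang, Tang and Zhang \cite{LTZ24} characterized multistability for two reactions. The inequalities for pairs in Section \ref{sec:poly} are of the kind found in those papers. The criterion of \cite{LTZ24} can be checked efficiently, so Theorem \ref{thm:complexity}(2) shows that the situation changes as soon as a third reaction is added.

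Tang and Zhang \cite{TZ} related the maximal number of stable equilibria to the maximal number of equilibria, and showed that three equilibria need not give multistability. They also proved the Nondegeneracy Conjecture of \cite{JS17} in rank 1; Lemma \ref{lem:words}(3) is a version of that result. Counting intersections with a line through inflection points is a familiar device in the theory of fewnomials \cite{LRW}.

Outside the class of Corollary \ref{cor:wr} and the two-reaction case, we give no structural criterion for multistability. Theorem \ref{thm:complexity} excludes a polynomial-time criterion unless $\mathrm P=\mathrm{NP}$. Its reductions for fixed $N$ and $M$ use large coefficients, and we leave open the complexity of those problems for coefficients in unary.

\section{Proofs}\label{sec:proofs}

\subsection{Triples whose vector field vanishes on a class}

Both directions of Theorem \ref{thm:main} deform parameters, and a deformation may reach a class on which $f$ vanishes identically. The following lemma handles that event.

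\begin{lem}\label{lem:identity}
Let $(a,b,c)$ be a triple in $\cN$ with $W_{bac}\not\equiv0$. Suppose that its function $f$ vanishes identically, for some positive rate constants and some $w$ in a chamber $\cK$. Then
\begin{enumerate}
\item $(a,b,c)$ or $(c,b,a)$ is inflected;
\item if $\cN$ is not quadratic, it has the capacity for three equilibria.
\end{enumerate}
\end{lem}

\begin{proof}
Translate so that the coordinatewise minimum of $a,b,c$ is $0$. Since the $w_i$ are distinct, $\phi_a,\phi_b,\phi_c$ are pairwise nonproportional polynomials with no common root. The identity $f\equiv0$ makes them pairwise coprime. They span a plane $V$, and at least two of them are nonconstant. Some one of them has degree at least $2$, since otherwise they would be dependent for every $w$ and $W_{bac}\equiv0$.

Each species $i$ that occurs in the triple occurs in exactly one source $d\in\{a,b,c\}$. Put $G_i=\phi_d/(1+tw_i)$, and let $U$ be the span of the $G_i$. Then $\partial f/\partial w_i$ is a nonzero multiple of $tG_i$. So the derivatives of $f$ with respect to $w$ and the three rate constants span $\mathcal T=V+tU$. The relations $\phi_d=G_i+w_itG_i$ show that $\mathcal T=U+tU$.

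If $\dim U=1$, the nonconstant $\phi_d$ are linear multiples of one polynomial, which is constant by coprimality. They then all have degree $1$, which we excluded. So $\dim U\ge2$, and comparing top degrees gives $\dim\mathcal T\ge\dim U+1\ge3$.

If $\dim\mathcal T=3$, then $\dim U=2$ and $U\cap tU\ne0$. So $U=\operatorname{span}(G,tG)$ for some polynomial $G$, and $\mathcal T=G\cdot\R[t]_{\le2}$. Again $G$ is constant by coprimality. Hence
\begin{equation}\label{eq:dichotomy}
\dim\mathcal T\ge4\qquad\text{or}\qquad\mathcal T=\R[t]_{\le2}.
\end{equation}

(1) Choose $i$ with $g=\partial f/\partial w_i\notin V$. Write $\operatorname{Wr}$ for the Wronskian in $t$. As $w_i$ varies with the rate constants fixed,
\[
\operatorname{Wr}(\phi_b,\phi_a,f)=\pm\kappa_c\operatorname{Wr}(\phi_b,\phi_a,\phi_c).
\]
At the given $w$ the left side vanishes. Its derivative in $w_i$ is $\operatorname{Wr}(\phi_b,\phi_a,g)$, which is nonzero for all but finitely many $t$. For such $t$, the form $W_{bac}$ takes both signs in every neighborhood of $w(t)$. Differentiating $\kappa_a\phi_{a-b}+\kappa_c\phi_{c-b}=\kappa_b$ shows that $w(t)\in\Omega_{abc}\cup\Omega_{cba}$ for all but finitely many $t$. This proves (1).

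(2) In the first case of \eqref{eq:dichotomy} let $\mathcal T'=\mathcal T$. In the second case, since $\cN$ is not quadratic and the $w_i$ are distinct, some source $a_k$ has $\phi_{a_k}\notin\mathcal T$. Then let $\mathcal T'=\mathcal T+\R\phi_{a_k}$.

Since $\dim\mathcal T'\ge4$, there are four points of $T_w$ at which elements of $\mathcal T'$ take arbitrary values. Choose $g\in\mathcal T'$ alternating in sign at these points. In the second case, replace $g$ by $-g$ if necessary, so that its coefficient of $\epsilon_k\phi_{a_k}$ is nonnegative. Then $g$ is the derivative at $\tau=0$ of a family $f_\tau$ with $f_0\equiv0$ and with admissible parameters for small $\tau>0$. Such an $f_\tau$ realizes an alternating word of length $4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the motifs are sufficient}

Assume that $\cN$ is not quadratic. For an alternating pair, apply Proposition \ref{prop:pair}. For the other motifs we use Lemma \ref{lem:words}(3), together with Taylor's formula
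\begin{equation}\label{eq:taylor}
\det\big(\phi_b(s),\phi_a(s),\phi_c(s)\big)_{s=-\tau,0,\tau}=\tau^3\big(W_{bac}(w)+o(1)\big)\qquad(\tau\to0).
\end{equation}

\medskip\noindent\textbf{Collinear triple.} Let $b=0$ and $d=c-a$, so that $a=-\mu d$ and $c=\nu d$ with $\mu,\nu>0$. By Proposition \ref{prop:pair}, the function $y=\phi_d$ is not monotone for some $w$. So it takes two values $y_1<y_2$ at least twice each. Since $y^{-\mu}$ decreases and $y^\nu$ increases, there are positive constants for which $\kappa_ay^{-\mu}+\kappa_cy^\nu-\kappa_b$ vanishes at $y_1$ and $y_2$. Then $f\not\equiv0$ has four zeros.

\medskip\noindent\textbf{Inflected triple.} Let $b=0$. Choose a segment in the convex open set $\Omega_{abc}\cap\cK$ at whose ends $W_{bac}$ has opposite signs. Fix a small $\tau>0$. For all $w$ on the segment, $\phi_a$ is strictly decreasing and $\phi_c$ is strictly increasing on $[-\tau,\tau]$. The determinant \eqref{eq:taylor} has opposite signs at the two ends, so it vanishes at some $w$ on the segment.

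There, a nontrivial combination $\kappa_a\phi_a+\kappa_c\phi_c-\kappa_b$ vanishes at $-\tau$, $0$ and $\tau$. By monotonicity, $\kappa_a$ and $\kappa_c$ are nonzero and of the same sign, and then $\kappa_b$ has that sign too. So we may take all three positive. If this combination is not identically zero, apply Lemma \ref{lem:words}(3). Otherwise apply Lemma \ref{lem:identity}(2).

\medskip\noindent\textbf{Crossing quadruple.} At $z_r=L^{4^{m-r}}$, with $L$ large, a nonzero cubic form has the sign of its leading coefficient. So the four numbers $(-1)^k\epsilon_kW_{\hat k}(w)$ are nonzero and of the same sign at a point of $\overline\cO$. The same then holds at some $w\in\cO$ with $W_{a_1a_2a_3a_4}(w)\ne0$.

Let $\Delta_k$ be the minor of the $3\times4$ matrix $(\phi_{a_l}(s))_{s=-\tau,0,\tau}$ that omits column $k$. By \eqref{eq:taylor}, it has the sign of $W_{\hat k}(w)$ when $\tau$ is small. Hence $\sum_k(-1)^k\Delta_k\phi_{a_k}$ equals $\pm f$ for positive rate constants. It vanishes at $-\tau$, $0$ and $\tau$, and it is not identically zero because the four functions are independent.

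\subsection{Proof of Theorem \ref{thm:main}: the motifs are necessary}

Suppose that $\cN$ has the capacity for three equilibria. It is not quadratic, since otherwise $f$ would be a positive function times a polynomial of degree at most $2$.

Take a subnetwork with this capacity and with as few reactions as possible. By Lemma \ref{lem:words} it has at most four reactions. Moreover, there is a point $w^0$ in a chamber $\cK$ at which its functions $\phi_{a_k}$ are independent and $f$ has three zeros, for some positive rate constants. Both directions must occur. If there are two reactions, they form an alternating pair by Proposition \ref{prop:pair}.

\subsubsection{Three reactions}

Write the subnetwork as a triple $(a,b,c)$ with $b=0$, and let $W=W_{bac}$. By independence, $a$ and $c$ are nonzero and $W(w^0(t))\not\equiv0$. By minimality and Proposition \ref{prop:pair}, the chains of $a$ and $c$ in $\cK$ each change sign at most once.

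Let $d\in\{a,c\}$. If its chain does not change sign, then $d\cdot w\ne0$ on $\cK$. Otherwise $\xi_d$ changes sign once, at some point $s_*$. At every $w\in\cK$ with $d\cdot w=0$, formula \eqref{eq:xi} then gives
\begin{equation}\label{eq:type}
d\cdot w^2=\int2(s-s_*)\xi_d(s)\,ds\quad
\begin{cases}>0&\text{if the chain has type }(+,-),\\ <0&\text{if the chain has type }(-,+).\end{cases}
\end{equation}
In particular, $\phi_d'$ has at most one zero on each class in $\cK$. At such a zero it changes sign, in the direction given by the type of the chain.

\medskip\noindent\emph{Case 1: the two chains change sign and have opposite types.} Say $c$ has type $(+,-)$ and $a$ has type $(-,+)$. If $a$ and $c$ are parallel, then $a$ is a negative multiple of $c$ and the triple is collinear.

Otherwise there is $w'\in\cK$ with $c\cdot w'=0\ne a\cdot w'$. Let $\sigma$ be the sign of $a\cdot w'$, and let
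\[
O=\{w\in\cK:\sigma a\cdot w>0>\sigma c\cdot w\}.
\]
This is the part in $\cK$ of $\Omega_{abc}$ or of $\Omega_{cba}$. We have $w'\in\overline O$, and $\sigma W(w')<0$ by \eqref{eq:W} and \eqref{eq:type}. We now find a point of $\overline O$ with $\sigma W>0$, which proves that the triple is inflected in one of its two orders. Choose $r$ with $\sigma c\cdot u_r<0$.

If $\sigma a\cdot u_r>0$, then $u_r\in\overline O$. Since $u_r^2=\pm u_r$, the last two terms of \eqref{eq:W} cancel at $u_r$. So $\sigma W(u_r)=\sigma\alpha\gamma(\gamma-\alpha)>0$.

If $\sigma a\cdot u_r\le0$, add to $u_r$ a small positive multiple of some $u_l$ with $\sigma a\cdot u_l<0$. This gives $u\in\overline\cK$ with $\sigma a\cdot u<0$ and $\sigma c\cdot u<0$. The open segment from $w'$ to $u$ contains a point $w''\in\cK$ with $a\cdot w''=0$ and $\sigma c\cdot w''<0$. Then $w''\in\overline O$, and $\sigma W(w'')>0$ by \eqref{eq:W} and \eqref{eq:type}.

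\medskip\noindent\emph{Case 2: all other cases.} Work on the class of $w^0$. Either one of $\phi_a',\phi_c'$ has no zero, or both change sign once in the same direction. In both situations $J=\{t:\phi_a'\phi_c'<0\}$ is an interval, possibly empty.

By Rolle's theorem, $\kappa_a\phi_a'+\kappa_c\phi_c'$ has two distinct zeros. A zero outside $J$ would be a common zero of $\phi_a'$ and $\phi_c'$. Then $J$ would be empty and there would be no second zero. So both zeros lie in $J$, and $\phi_c'/\phi_a'$ takes the same value twice on $J$. Its derivative is
\[
(\phi_c'/\phi_a')'=\phi_a\phi_c\,W(w^0(t))/(\phi_a')^2,
\]
which is not identically zero. Hence $W(w^0(t))$ takes both signs on $J$. For $t\in J$ the point $w^0(t)$ stays in one of $\Omega_{abc}\cap\cK$ and $\Omega_{cba}\cap\cK$. So the triple is inflected in one of its two orders.

\subsubsection{Four reactions}

Assume that the subnetwork contains no inflected triple. We show that it is a crossing quadruple. Independence at $w^0$ gives $W_{a_1a_2a_3a_4}\not\equiv0$ and $W_{\hat k}\not\equiv0$ for every $k$. On the connected set
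\[
X=\{(w,t_1,t_2,t_3):w\in\cK,\ t_1<t_2<t_3\text{ in }T_w\},
\]
consider the $3\times4$ matrix $A=(\epsilon_k\phi_{a_k}(t_r))_{r,k}$.

We claim that at no point of $X$ does $A$ have a nonzero nonnegative kernel vector with a zero entry. Such a vector gives a function $f$ of a smaller subnetwork with three zeros. By minimality and Lemma \ref{lem:words}(3), $f\equiv0$. If $f$ has two terms, their sources are equal because the $w_i$ are distinct, and this contradicts independence at $w^0$. If it has three terms, Lemma \ref{lem:identity}(1) gives an inflected triple. This proves the claim.

Let $X_+$ be the set where $A$ has a positive kernel vector. It is nonempty by the choice of $w^0$, and closed in $X$ by the claim. On $X_+$ the kernel is a line, since a larger kernel would contain a vector excluded by the claim. So $A$ has rank $3$ there, and $X_+$ is open. Hence $X_+=X$.

Let $\Delta_k$ be the minor of $(\phi_{a_l}(t_r))$ that omits column $k$. By Cramer's rule, the four numbers $(-1)^k\epsilon_k\Delta_k$ are nonzero and have a common sign, which is constant on $X$. By \eqref{eq:taylor}, the four forms $(-1)^k\epsilon_kW_{\hat k}$ are all nonnegative on $\cK$, or all nonpositive.

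List all species as $i_1,\dots,i_n$ so that, within each of $S^+$ and $S^-$, the values $|w_i|$ decrease along the list for $w\in\cK$. The points $w_{i_r}=v_{i_r}L^{4^{n-r}}$ lie in $\cK$ for large $L$. So, after the substitution $w_{i_r}=v_{i_r}z_r$, the four leading coefficients have the same sign. The four leading monomials involve at most $12$ variables, and they remain leading when the other variables are set to zero. The quadruple is therefore crossing. \qed

\subsection{Proof of Theorem \ref{thm:complexity}(1): polynomial time}\label{sec:poly}

For $N=3$ there are polynomially many subnetworks with at most four reactions, so it suffices to test each motif. Being quadratic is immediate to check. Crossing quadruples are tested by expanding forms of degree at most $6$ and trying $O(n^{12})$ lists.

\medskip\noindent\textbf{Pairs and collinear triples.} We must decide which alternating words of length at most $3$ occur in chains of a vector $d$. A chain consists of partial sums of $d$ on $S^+$, followed by partial sums of $-d$ on $S^-$ read backwards. The two orderings are independent, so it suffices to treat the partial sums of one list of integers.

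Let $A$ list its positive entries and $B$ the absolute values of its negative entries. By symmetry, consider words beginning with $+$; these require $A$ to be nonempty. The word $(+)$ then occurs in some ordering. The word $(+,-)$ occurs if and only if $\min A<\sum B$. The word $(+,-,+)$ occurs if and only if some sublist of $B$ has sum strictly between $\min A$ and $\sum A$. In each case the best ordering starts with $\min A$.

The last condition requires $|A|\ge2$, so that $\sum A\ge2\min A$. Discard the entries of $B$ that are at least $\sum A$, and sort the rest in decreasing order. If a suitable sublist exists, consider the shortest initial segment with sum greater than $\min A$. Either it is a single entry, or its sum is at most $2\min A$. So it is suitable unless $\sum A=2\min A$ and its entries all equal $\min A$. In that case $B$ must have a smaller entry, and the first and last entries together are suitable.

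\medskip\noindent\textbf{Inflected triples.} Let $b=0$. Call $w\in\overline\cO$ a \emph{test vector} if $a\cdot w<0<c\cdot w$ and there are a set $I$ of at most $9$ species and real numbers $\mu_1,\mu_2,\nu_1,\nu_2$ such that, for all $i\notin I$,
\begin{equation}\label{eq:test}
w_i=\begin{cases}
\dfrac{\mu_1a_i+\mu_2c_i}{\nu_1a_i+\nu_2c_i}&\text{if }\nu_1a_i+\nu_2c_i>0\text{ and }v_i(\mu_1a_i+\mu_2c_i)>0,\\[2mm]
0&\text{otherwise.}
\end{cases}
\end{equation}
We claim that $W^*$ takes the same nonzero signs on test vectors as on $\Omega_{abc}$. One direction holds because test vectors lie in the closure of $\Omega_{abc}$.

For the other, take $w\in\Omega_{abc}$ with $W(w)\ne0$, and let $\sigma$ be the sign of $W(w)$. Let $I_0$ be the set of at most $6$ species occurring in $W/W^*$. We move $w$ within $\overline\cO$, keeping $\alpha=a\cdot w$, $\gamma=c\cdot w$ and the coordinates in $I_0$ fixed, and never decreasing $\sigma W$. This preserves the sign of $W^*$. Under these constraints, \eqref{eq:W} reads
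\[
\sigma W=\text{const}+\sum_im_iw_i^2,\qquad m_i=\sigma(\gamma a_i-\alpha c_i).
\]

Suppose that four coordinates $i\notin I_0$ with $m_i\ge0$ are nonzero. There is a nonzero vector $z$ supported on them with $a\cdot z=c\cdot z=v\cdot z=0$. The line $w+\R z$ meets $\overline\cO$ in a bounded segment, because $v\cdot z=0$, and $\sigma W$ is convex on this segment. At one of its ends $\sigma W$ is no smaller and one more coordinate vanishes. Repeating this leaves at most three such nonzero coordinates. Add them to $I_0$ to form $I$.

Now maximize $\sigma W$ over the coordinates $i\notin I_0$ with $m_i<0$. The objective is a negative definite quadratic plus a constant, and the constraints are linear. So a maximum exists and has Lagrange multipliers $\mu_1,\mu_2$. Each of these $w_i$ maximizes $m_iw_i^2+(\mu_1a_i+\mu_2c_i)w_i$ on the half-line $v_iw_i\ge0$. This is \eqref{eq:test} with $\nu_1a_i+\nu_2c_i=-2m_i$, and the claim follows.

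There are $O(n^9)$ sets $I$, and $O(n^2)$ sign patterns for the linear forms in \eqref{eq:test}. Fix one of each and clear denominators. The existence of a test vector with a given sign of $W^*$ becomes a system of $O(n)$ polynomial equations and inequalities in at most $13$ unknowns, of degree $O(n)$ and polynomial bit size. By \cite{Ren}, for a fixed number of unknowns the solvability of such a system over $\R$ can be decided in time polynomial in the number of polynomials, their degree and their bit size.

\medskip\noindent\textbf{Fewer equilibria.} For $N=1$ and for $M=1$, Lemma \ref{lem:words}(2) reduces the problem to pairs. The case $N=2$ is that of \cite{PV}, and it also follows from the above. A smallest subnetwork with the capacity for two equilibria is either a pair with a sign change in some chain, or a triple with $W\not\equiv0$. In the second case, with $b=0$, minimality shows that $\phi_a'$ and $\phi_c'$ have no zeros. Rolle's theorem then makes $\Omega_{abc}$ or $\Omega_{cba}$ nonempty, which is a question of linear programming. Conversely, at a point of either cone where $W\ne0$, a positive combination of $\phi_a$ and $\phi_c$ has a nondegenerate critical point, and this gives two equilibria. \qed

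\subsection{Proof of Theorem \ref{thm:complexity}(2)--(4): hardness}

We use two NP-complete problems \cite{GJ}. \textsc{Subset Sum} asks whether some of the positive integers $p_1,\dots,p_m$ add up to $q$. We may assume $p_j<q<\Sigma$ for all $j$, where $\Sigma=\sum_jp_j$. \textsc{3-Partition} asks whether integers $p_1,\dots,p_{3m}$ in $(B/4,B/2)$, with sum $mB$, can be split into $m$ groups of sum $B$. It is NP-complete in unary, and we may assume $p_j\ge2$.

All reaction vectors below are $\pm v$ with $v\in\{\pm1\}^n$. After translating the sources, all complexes are nonnegative.

\subsubsection{Three reactions}

Given an instance of \textsc{Subset Sum}, let $K=8000\Sigma$. Take species $0,1,\dots,m$, let $v=(1,\dots,1)$, and take sources
\[
a=K\sum_{j\ge1}p_je_j,\qquad c=a+20e_0,\qquad b=(Kq+10)e_0.
\]
The reactions from $a$ and $c$ have direction $+$, and the one from $b$ has direction $-$. A class is given by $x_0=x$ and $x_j=x+\eta_j$, with arbitrary $\eta_j\in\R$. On it, $f$ has the sign of $h-\kappa_b$, where
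\[
h=x^{-Kq}\prod_j(x+\eta_j)^{Kp_j}\,\big(\kappa_ax^{-10}+\kappa_cx^{10}\big).
\]
We show that realizing $(+,-,+,-)$ forces the instance to be solvable, and that a solution makes the network realize $(-,+,-,+,-)$. Every alternating word of length $5$ contains $(+,-,+,-)$, so part (2) follows from Lemma \ref{lem:words}(1).

\medskip\noindent\emph{Multistability gives a solution.} Put $y=1/x$ and
\[
z_j=\frac1{1+\eta_jy}>0,\qquad G=\sum_jp_jz_j-q,\qquad\theta=\frac{\kappa_c}{\kappa_c+\kappa_ay^{20}}\in(0,1).
\]
Then $F:=x\,\partial_x\log h=KG-10+20\theta$. With primes denoting derivatives in $y$,
\[
y^2G''=2\sum_jp_jz_j(1-z_j)^2,\qquad y^2\theta''=\theta(1-\theta)\big(400(1-2\theta)+20\big)\ge-100.
\]
If $(+,-,+,-)$ is realized, then $F$ has signs $-,+,-$ at three successive points. Between the two outer points it has a positive maximum, at some $y_*$.

At the outer points $KG<10$, and $G$ is convex in $y$, so $KG(y_*)<10$. Also $F(y_*)>0$ gives $KG(y_*)>-10$. Thus $|G(y_*)|<1/2$. Finally, $F''(y_*)\le0$ gives
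\[
\sum_jp_jz_j(1-z_j)^2\le1000/K\qquad\text{at }y_*.
\]
Let $\rho_j$ be the distance from $z_j(y_*)$ to $\{0,1\}$, so that $z_j(1-z_j)^2\ge\rho_j^2/2$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_jp_j\rho_j\Big)^2\le\Sigma\cdot\frac{2000}{K}=\frac14.
\]
Rounding each $z_j$ to the nearer of $0$ and $1$ gives a set $J$ with $|\sum_{j\in J}p_j-q|<1$. So $J$ is a solution.

\medskip\noindent\emph{A solution gives four equilibria.} A solution $J$ has at least two elements. Split it into two nonempty parts, with sums $p'$ and $p''$. Give the species of the two parts the values $\eta'$ and $\eta''$, where $p'\eta'$ and $p''\eta''$ are the roots of
\[
Z^2-\frac{60}{K}Z-\frac{60p'p''}{Kq}.
\]
Then $K(p'\eta'+p''\eta'')=60$ and $Kq\eta'\eta''=-60$. The numbers $\eta'$ and $\eta''$ have opposite signs, and their absolute values are at most $60/K+\sqrt{15q/K}<0.06$. So $\Pi(y)=(1+\eta'y)(1+\eta''y)$ lies in $(0.88,1.12)$ for $0<y\le2$.

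Omit for the moment the species $j\notin J$ with $j\ge1$. For a suitable common value of $\kappa_a$ and $\kappa_c$,
\[
h=H(y)\cosh(10\log y),\qquad H(1)=1,\qquad(\log H)'=\frac{60(1-y)}{\Pi(y)}.
\]
At $y=1$ we have $h=1$, $h'=0$ and $(\log h)''=100-60/\Pi(1)>0$. So $y=1$ is a strict local minimum. On the other hand, for $0<y\le2$,
\[
\log h\le-\frac{30}{1.12}(y-1)^2+10|\log y|,
\]
and the right side is negative at $y=1/4$ and at $y=2$. For $\kappa_b$ slightly greater than $1$, the function $h-\kappa_b$ therefore has signs $-,+,-,+,-$ at five successive points.

Now restore the omitted species with $\eta_j$ large, and divide $\kappa_a$ and $\kappa_c$ by the product of the corresponding $\eta_j^{Kp_j}$. The five signs persist. This proves part (2).

\subsubsection{Two reactions}

Let $d$ be the source of the reaction of direction $-$ minus the source of the reaction of direction $+$. By Proposition \ref{prop:pair}, the capacity for $N$ equilibria means that some chain of $d$ contains an alternating word of length $N$. The capacity for $M$ stable equilibria means that some chain contains $(+,-,\dots,+)$ of length $2M-1$.

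In an alternating subsequence of partial sums, each negative term requires its own negative entry, added after the preceding term. We use this observation in both reductions.

\medskip\noindent\emph{Part (3).} On $S^+$, let $d$ have the entries $2p_1,\dots,2p_m$, $-(2q-1)$ and $-2$. Suppose $J$ solves the \textsc{Subset Sum} instance. Order the entries as follows: one entry from $J$, then $-(2q-1)$, then the rest of $J$, then $-2$, then all others. The partial sums contain $(+,-,+,-,+)$.

Conversely, there are only two negative entries, so an alternating word of length at least $5$ must be this one. The entry $-2$ must then take the partial sum from $1$ to $-1$. By parity it comes after $-(2q-1)$, so the entries $2p_j$ before it add up to $2q$. Thus the instance is solvable.

Add $N-5$ species in $S^-$, with entries chosen so that in one ordering their part of the chain is $-1,1,-1,\dots$. If the instance is solvable, some chain contains the alternating word of length $N$ that begins with $+$. Otherwise no chain contains an alternating word of length $N$. Taking $N=2M-1$ gives the statement on stable equilibria.

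\medskip\noindent\emph{Part (4).} Given an instance of \textsc{3-Partition}, let $S^-$ be empty and $N=4m$. Let $d$ have the entries $2p_1,\dots,2p_{3m}$, one entry $-(2B-1)$, $m-1$ entries $-(2B-2)$, and $m$ entries $-2$. Their total is $-1$.

Given a partition, each group has three elements. List the groups one after another, each as follows: one element, a large negative entry, the other two elements, and $-2$. Use $-(2B-1)$ in the first group. The partial sums contain an alternating word of length $4m$.

Conversely, such a word uses all $2m$ negative entries. It cannot end with $+$, since the total is negative. So it begins with $+$, and each entry $-2$ takes the partial sum from $1$ to $-1$. Cut the ordering after each of these entries, obtaining $m$ blocks. By parity, the first block contains $-(2B-1)$. Each later block contains an entry $-(2B-2)$, since positive entries of size at least $4$ cannot by themselves raise $-1$ to $1$. So every block contains exactly one large negative entry, and its numbers $p_j$ add up to $B$. \qed

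\end{document}
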